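# Short proofs of the theorems of Bugeaud, Evertse and Győry on $S$-parts of values of polynomials and decomposable forms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $S=\{p_1,\dots,p_s\}$ is a finite, non-empty set of primes. The *$S$-part* $[a]_S$ of a non-zero integer $a$ is its largest positive divisor with no prime factor outside $S$. The starting point is a theorem of Gross and Vincent [GV].

**Theorem A.** *If $f\in\mathbb Z[X]$ has two or more distinct roots, then $[f(x)]_S<\kappa_2|f(x)|^{1-\kappa_1}$ at all non-zero integers $x$ with $f(x)\ne0$, where $\kappa_1,\kappa_2>0$ can be computed from $f$ and $S$.*

Bugeaud, Evertse and Győry [BEG] obtained ineffective bounds of this kind, showed that their exponents are optimal, and counted the points where the $S$-part is large. We take as their main theorem [BEG, Thm. 2.9], which does all three for decomposable forms in any number of variables. It is Theorem 2.2 below.

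Their proof imports two results from Liu's thesis [Liu]. One is an inequality for products of linear forms. The other, used for the counting, is a $p$-adic extension of a theorem of Thunder [Th] and depends on the quantitative Subspace Theorem. They mention an alternative through the o-minimal counting theorem of Barroero and Widmer [BW], which they describe as much longer.

We give a short proof that needs none of these results as input. The upper bound uses the qualitative $p$-adic Subspace Theorem, and everything else is elementary. For the upper bound and its optimality we follow the route of [BEG], with shorter proofs of the lemmas. The real change is in the counting. We sort the points into $(\log B)^{O(1)}$ classes. A class that spans the whole space is counted by a determinant. Any other class is counted by noting that the form does not vanish at the difference of two of its points. This even saves a power of $B$.

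The other theorems of [BEG, §2] are not special cases of the main one, so we reprove them too.

- For polynomials and binary forms, the counting needs neither [BW], nor Stewart's theorem on congruences, nor Mahler's area estimate. Moreschi [Mo2] has finer asymptotics for polynomials, by a longer argument with Igusa zeta functions.
- For [BEG, Thm. 2.7], one generic linear relation replaces a chain of minimal ones. This raises the exponent from $1/(m-1)$ to the optimal value $1$.
- The effective bound is derived directly from an estimate for linear forms in logarithms. Here the method is the classical one of [GP], [GY], [Gy], and we claim only a short presentation.

Section 2 contains the statements. The main theorem is proved in Section 3, independently of what follows. Sections 4–6 contain the other proofs and Section 7 some comments.

## 2. Results

Unless stated otherwise, implied constants may depend on the polynomial or form, on $S$ and $\epsilon$, and on the set $\mathcal L$ and the subspace $D$ where these occur. We write $\|\cdot\|$ for the maximum norm and $\mathbb Z^m_{\rm prim}$ for the set of integer vectors with coprime coordinates.

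### 2.1. Results for univariate polynomials and binary forms

Let $f$ be a polynomial in $\mathbb Z[X]$ (the case $m=1$) or a binary form in $\mathbb Z[X,Y]$ (the case $m=2$), of degree $n\ge2$ and with non-zero discriminant. Let $\mathbf x$ range over the points of $\mathbb Z$, respectively $\mathbb Z^2_{\rm prim}$, with $f(\mathbf x)\neq0$. Let $N(f,S,\epsilon,B)$ count those with $\|\mathbf x\|\le B$ and $[f(\mathbf x)]_S\ge|f(\mathbf x)|^\epsilon$.

Let $p^{g_p}$ be the exact power of $p$ in the discriminant. Let $s'$ be the number of $p\in S$ for which $f(\mathbf x)\equiv0\pmod{p^{g_p+1}}$ is solvable.

**Theorem 2.1** ([BEG, Thms. 2.1, 2.3, 2.4, 2.6]).

(i) *For every $\epsilon>0$ we have $[f(\mathbf x)]_S\ll|f(\mathbf x)|^{m/n+\epsilon}$.*

(ii) *There are sets $S$ of at most $m$ primes, with arbitrarily large least element, such that $[f(\mathbf x)]_S\gg|f(\mathbf x)|^{m/n}$ for infinitely many $\mathbf x$. If $m=1$, the constant depends on $f$ only.*

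(iii) *If $0<\epsilon<1/n$ and $s'\ge1$, then $N(f,S,\epsilon,B)\asymp B^{m-n\epsilon}(\log B)^{s'-1}$ as $B\to\infty$.*

### 2.2. Ineffective results for decomposable forms

Let $F\in\mathbb Z[X_1,\dots,X_m]$, $m\ge2$, be a decomposable form of degree $n$ with splitting field $K$, and put $G=\operatorname{Gal}(K/\mathbb Q)$. Write
$$F=a_F\,\ell_1\cdots\ell_n,\qquad a_F\in\mathbb Q^*.$$
We choose the linear forms $\ell_i$ so that they have coefficients in the ring of integers $O_K$, are permuted by $G$, and are pairwise either equal or non-proportional. Let $\mathcal L_F$ be the set of distinct $\ell_i$.

For $\mathcal M\subseteq\mathcal L_F$, let $[\mathcal M]$ be its $K$-span. Call $\mathcal M$ *$G$-proper* if each $\sigma\mathcal M$ ($\sigma\in G$) is equal to $\mathcal M$ or disjoint from it. For a finite set $\mathcal L\supseteq\mathcal L_F$ of linear forms over $K$, consider the conditions

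$$\begin{gathered}\operatorname{rank}\mathcal L_F=m,\quad\text{and}\quad \mathcal L\cap\sum_{\sigma\in G}\big([\sigma\mathcal M]\cap[\mathcal L_F\setminus\sigma\mathcal M]\big)\ne\emptyset\\ \text{for all $G$-proper $\mathcal M$ with }\emptyset\ne\mathcal M\subsetneq\mathcal L_F;\end{gathered}\tag{2.1}$$

$$F\text{ has no zero in }\mathbb Q^m\setminus\{\mathbf 0\}.\tag{2.2}$$

Let $D\subseteq\mathbb Q^m$ be a subspace of dimension at least $2$ on which no $\ell_i$ vanishes identically. For $\emptyset\neq I\subseteq\{1,\dots,n\}$, let $\operatorname{rank}_DI$ be the rank of the restrictions $\ell_i|_D$, $i\in I$. Put
$$q_D=\max\Big\{\frac{\#I}{\operatorname{rank}_DI}:\ \operatorname{rank}_DI<\dim D\Big\},\qquad c(F)=\max_D\frac{q_D\dim D}{n}.$$
Let $N(F,S,\epsilon,B)$ count the $\mathbf x\in\mathbb Z^m_{\rm prim}$ with $\|\mathbf x\|\le B$ and $[F(\mathbf x)]_S\ge|F(\mathbf x)|^\epsilon$.

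**Theorem 2.2** (Main theorem; [BEG, Thm. 2.9]). *Assume (2.1) with $\mathcal L=\mathcal L_F$, and (2.2). Then $c(F)<1$, and the following hold.*

(i) *For every $\epsilon>0$ we have $[F(\mathbf x)]_S\ll|F(\mathbf x)|^{c(F)+\epsilon}$ on $\mathbb Z^m_{\rm prim}$.*

(ii) *For each of the infinitely many primes $p$ that split completely in $K$, infinitely many $\mathbf x\in\mathbb Z^m_{\rm prim}$ satisfy $[F(\mathbf x)]_{\{p\}}\gg_{F,p}|F(\mathbf x)|^{c(F)}$.*

(iii) *For $0<\epsilon<1$ and $B\ge2$ we have $N(F,S,\epsilon,B)\ll B^{m(1-\epsilon)}$. More precisely, with an effective constant,*
$$N(F,S,\epsilon,B)\ll B^\theta(\log B)^{n(s+1)},\qquad\theta=\max\Big\{(m-1)(1-\epsilon),\ m\Big(1-\frac{\epsilon}{c(F)}\Big)\Big\}.$$

The next result, with $1/(m-1)$ in place of the exponent $1$, is [BEG, Thm. 2.7]. That theorem followed work of Chen and Ru [CR].

**Theorem 2.3.** *Assume (2.1) and let $\epsilon>0$. For all $\mathbf x\in\mathbb Z^m_{\rm prim}$ at which no form of $\mathcal L$ vanishes,*
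$$\frac{|F(\mathbf x)|}{[F(\mathbf x)]_S}\gg\|\mathbf x\|^{1-\epsilon},\qquad\text{and hence}\qquad[F(\mathbf x)]_S\ll|F(\mathbf x)|^{1-1/n+\epsilon}.$$

### 2.3. Effective results for decomposable forms

Join distinct $\ell,\ell'\in\mathcal L_F$ by an edge if $\lambda\ell+\lambda'\ell'+\lambda''\ell''=0$ for some $\ell''\in\mathcal L_F$ and $\lambda,\lambda',\lambda''\in K^*$. Let $\mathcal L_1,\dots,\mathcal L_k$ be the components of this graph. Put $P=\max p_i$ and $d_K=[K:\mathbb Q]$.

**Theorem 2.4** ([BEG, Thm. 2.10]). *Suppose that $\operatorname{rank}\mathcal L_F=m$ and, if $k>1$, that $X_m\in[\mathcal L_i]$ for every $i$. Let $\mathbf x\in\mathbb Z^m_{\rm prim}$ satisfy $F(\mathbf x)\ne0$, and $x_m\ne0$ if $k>1$. Then*
$$[F(\mathbf x)]_S\le \mathrm e\,|F(\mathbf x)|^{1-\kappa},\qquad\kappa^{-1}=c_1^s\,(P\log p_1\cdots\log p_s)^{d_K},$$
*where $c_1$ is effectively computable from $F$.*

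This applies to binary forms with three pairwise non-proportional linear factors. In particular it applies to $Y^{1+\deg f}f(X/Y)$ for $f$ as in Theorem A. So it contains [BEG, Thms. 2.2, 2.5].

## 3. Proof of Theorem 2.2

Put $S_\infty=S\cup\{\infty\}$, and extend $|\cdot|_p$ to $K$ for each $p\in S_\infty$. For $\mathbf x\in\mathbb Z^m$ with $F(\mathbf x)\ne0$, the number
$$F_S(\mathbf x):=\prod_{p\in S_\infty}|F(\mathbf x)|_p=\frac{|F(\mathbf x)|}{[F(\mathbf x)]_S}$$
is a positive integer.

We first state the Subspace Theorem of Schmidt and Schlickewei (see [Sc], [BG, §7.2]). For a place $v\mid p$ of a number field $E$, we normalize $|\cdot|_v$ to be $|\cdot|_p^{[E_v:\mathbb Q_p]/[E:\mathbb Q]}$ on $\mathbb Q$, and extend it to $\overline E$. For a finite set $T$ of places containing the infinite ones, put $\|\mathbf y\|_v=\max_i|y_i|_v$ and $H_T(\mathbf y)=\prod_{v\in T}\|\mathbf y\|_v$.

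**Theorem B.** *For each $v\in T$, let $L_{1v},\dots,L_{dv}$ be linearly independent linear forms in $d\ge2$ variables with algebraic coefficients. Let $\epsilon>0$. Then all $\mathbf y\in O_E^d$ outside finitely many proper subspaces of $E^d$ satisfy*
$$\prod_{v\in T}\prod_{i=1}^d|L_{iv}(\mathbf y)|_v>H_T(\mathbf y)^{-\epsilon}.$$

In this section only $E=\mathbb Q$ is needed.

If a linear form vanishes on a subspace $D\subseteq\mathbb Q^m$, so do its conjugates. Hence (2.1) has the following consequence.

> $(*)$ Suppose that no form of $\mathcal L$ vanishes identically on $D$. If $\mathcal M\ne\emptyset$ is $G$-proper and all forms in $[\mathcal M]\cap[\mathcal L_F\setminus\mathcal M]$ vanish on $D$, then $\mathcal M=\mathcal L_F$.

The first lemma condenses [BEG, Lemmas 5.1, 5.2], which draw on [Liu, §3.3].

**Lemma 3.1.** *Under the hypotheses of Theorem 2.2, $c(F)<1$.*

*Proof.* Fix $D$ of dimension $d\ge2$. Let $V$ be the $d$-dimensional $K$-space of restrictions to $D$ of linear forms over $K$. By (2.2), no $\ell_i|_D$ is zero. For a subspace $W\subseteq V$ let $\mu(W)=\#\{i:\ell_i|_D\in W\}$. Put $\rho=\max_{W\ne0}\mu(W)/\dim W$, and call $W$ *extremal* if $\mu(W)=\rho\dim W$. We have
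$$\mu(W+W')+\mu(W\cap W')\ge\mu(W)+\mu(W'),$$
while dimensions satisfy the same relation with equality. So sums and intersections of extremal spaces are extremal. Conjugates of extremal spaces are extremal too.

Let $W_1$ be a minimal non-zero extremal space. A conjugate of $W_1$ either lies in a given extremal space or meets it in $0$. Hence the sum $U$ of all the conjugates is a direct sum $W_1\oplus\dots\oplus W_t$ of some of them. Being $G$-stable, $U$ is spanned by rational forms, and it contains some $\ell_i|_D$. If $U\ne V$, its forms have a common zero in $D\setminus\{\mathbf 0\}$, against (2.2). So $U=V$ and $n=\rho d=\sum_j\mu(W_j)$. Thus every $\ell_i|_D$ lies in some $W_j$.

The set $\mathcal M=\{\ell\in\mathcal L_F:\ell|_D\in W_1\}$ is non-empty and $G$-proper. The forms in $[\mathcal M]\cap[\mathcal L_F\setminus\mathcal M]$ restrict into $W_1\cap(W_2+\dots+W_t)=0$. By $(*)$ we get $\mathcal M=\mathcal L_F$, so $W_1=V$. By minimality, $\mu(W)/\dim W<n/d$ whenever $0\ne W\ne V$. That is, $q_D<n/d$. ∎

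The next inequality is due to Thunder [Th, Lemma 5], and in the $p$-adic setting to Liu [Liu, Lemma 2.2.4]. We keep Thunder's choice of basis and replace his linear programming step by an integration.

**Lemma 3.2.** *Let $\operatorname{rank}\mathcal L_F=m$. Let $D$ be a subspace of dimension $d\ge2$, and let $\mathbf x\in D\cap\mathbb Z^m_{\rm prim}$ with $F(\mathbf x)\ne0$. Then there are index sets $J_p$ $(p\in S_\infty)$ with $\#J_p=\operatorname{rank}_DJ_p=d$ and*
$$\prod_{p\in S_\infty}\prod_{j\in J_p}|\ell_j(\mathbf x)|_p\ll\|\mathbf x\|^{d-n/q_D}\,F_S(\mathbf x)^{1/q_D}.\tag{3.1}$$

*Proof.* Fix $p$, and number the forms so that $u_i=|\ell_i(\mathbf x)|_p$ is non-decreasing. Let $J_p$ consist of those $j$ for which $\ell_j|_D$ is not in the span of its predecessors. Put $u=\max_{j\in J_p}u_j$. The chosen forms are a system of coordinates on $D$, so $u\asymp\|\mathbf x\|$ if $p=\infty$ and $u\asymp1$ otherwise.

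For $0<t<u$, the set $\{i:u_i\le t\}$ has rank $\#\{j\in J_p:u_j\le t\}<d$ on $D$. Therefore
$$\#\{i:u_i\le t\}\le q_D\,\#\{j\in J_p:u_j\le t\}.$$
Integrating against $dt/t$ over $(0,u)$ and exponentiating gives
$$\prod_{i=1}^n\max(1,u/u_i)\le\prod_{j\in J_p}(u/u_j)^{q_D}.$$
Hence $\prod_{j\in J_p}u_j\ll u^{d-n/q_D}|F(\mathbf x)|_p^{1/q_D}$. Now multiply over $p$. ∎

The last lemma is a standard fact from the geometry of numbers.

**Lemma 3.3.** *Let $\mathcal C$ be a finite subset of a lattice $\Lambda\subset\mathbb R^m$, and suppose that $\mathcal C$ spans $\mathbb R^m$. Let $\Delta$ be the maximum of $|\det(\mathbf y_1,\dots,\mathbf y_m)|$ over $\mathbf y_i\in\mathcal C$. Then $\#\mathcal C\le3^m\Delta/\det\Lambda$.*

*Proof.* Take $\mathbf y_1,\dots,\mathbf y_m$ attaining $\Delta$. By Cramer's rule, the points of $\mathcal C$ have coordinates in $[-1,1]$ in this basis. So each of the $\Delta/\det\Lambda$ cosets of $\sum\mathbb Z\mathbf y_i$ in $\Lambda$ contains at most $3^m$ of them. ∎

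*Proof of Theorem 2.2.* Write $c=c(F)$. By Lemma 3.1, $c<1$.

**(i)** We may assume $\epsilon<1-c$. We show by induction on $d=\dim D$ that
$$F_S(\mathbf x)\gg\|\mathbf x\|^{n(1-c-\epsilon)}\qquad(\mathbf x\in D\cap\mathbb Z^m_{\rm prim}).$$
A line contains only two primitive points, so let $d\ge2$. Apply Theorem B, in coordinates given by a basis of $D\cap\mathbb Z^m$, to each of the finitely many systems $(J_p)$. Outside finitely many proper subspaces of $D$, the left side of (3.1) is $\gg\|\mathbf x\|^{-\epsilon}$. For these points,
$$F_S(\mathbf x)\gg\|\mathbf x\|^{n-dq_D-\epsilon q_D}\ge\|\mathbf x\|^{n(1-c-\epsilon)}.$$
The induction hypothesis covers the exceptional subspaces. Taking $D=\mathbb Q^m$ and using $|F(\mathbf x)|\ll\|\mathbf x\|^n$, we get $F_S(\mathbf x)\gg|F(\mathbf x)|^{1-c-\epsilon}$. This is (i).

**(ii)** Embed $K$ in $\mathbb Q_p$. Choose $D$ of dimension $d$, and $I$ of rank $r<d$ on $D$, with $\#I\cdot d/r=nc$. Among the $\ell_i$, $i\in I$, pick $r$ forms that are independent on $D$. For $k\geq1$, the points of $D\cap\mathbb Z^m$ where these forms are divisible by $p^k$ form a sublattice of index at most $p^{kr}$. By the box principle, it contains some $\mathbf y\ne\mathbf 0$ with $\|\mathbf y\|\ll p^{kr/d}$.

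Write $\mathbf y=g\mathbf x$ with $\mathbf x$ primitive and $g\ge1$, and put $Q=p^k/g$. Then $\|\mathbf x\|\ll Q^{r/d}$. Also $|\ell_i(\mathbf x)|_p\ll Q^{-1}$ for $i\in I$, and $|\ell_i(\mathbf x)|_p\le1$ for all $i$. Hence
$$[F(\mathbf x)]_{\{p\}}\gg Q^{\#I}\gg\|\mathbf x\|^{\#I\cdot d/r}=\|\mathbf x\|^{nc}\gg|F(\mathbf x)|^c.\tag{3.2}$$
Since $g\le\|\mathbf y\|$ and $r<d$, we have $Q\to\infty$ as $k\to\infty$. So infinitely many $\mathbf x$ arise.

**(iii)** Every point $\mathbf x$ that is counted satisfies
$$F_S(\mathbf x)\le|F(\mathbf x)|^{1-\epsilon}\ll\|\mathbf x\|^{n(1-\epsilon)}.\tag{3.3}$$
For $p\in S_\infty$ we have $|\ell_i(\mathbf x)|_p\ll B$ and $|F(\mathbf x)|_p\gg B^{-n}$. Hence $\log|\ell_i(\mathbf x)|_p=O(\log B)$.

Put two counted points in the same class if, for all $i$ and all $p\in S_\infty$, their values $|\ell_i(\cdot)|_p$ lie in the same interval $[2^k,2^{k+1})$, $k\in\mathbb Z$. There are $\ll(\log B)^{n(s+1)}$ classes. It suffices to show that each class $\mathcal C$ has $\ll B^\theta$ elements.

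Fix $\mathbf z\in\mathcal C$, and let $\Lambda\subseteq\mathbb Z^m$ be the group generated by $\mathcal C$. Define a norm on $\mathbb R^m$ by $\nu(\mathbf y)=\max_i|\ell_i(\mathbf y)|_\infty/|\ell_i(\mathbf z)|_\infty$. The definition of a class and the ultrametric inequality give
$$\nu(\mathbf y)\le2\quad(\mathbf y\in\mathcal C),\qquad|\ell_i(\mathbf y)|_p\le2|\ell_i(\mathbf z)|_p\quad(\mathbf y\in\Lambda,\ p\in S).\tag{3.4}$$

*Case 1: $\Lambda$ has rank less than $m$.* For non-zero $\mathbf y\in\Lambda$, it follows from (2.2), (3.4) and (3.3) that
$$1\le F_S(\mathbf y)\le2^{ns}\nu(\mathbf y)^nF_S(\mathbf z)\ll\big(\nu(\mathbf y)B^{1-\epsilon}\big)^n.$$
So the points of $\mathcal C$ have mutual $\nu$-distances at least some $\delta\gg B^{\epsilon-1}$. They lie in a ball of radius $2$ in a normed space of dimension at most $m-1$. The open balls of radius $\delta/2$ around them are disjoint, so a comparison of volumes gives
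$$\#\mathcal C\le(1+4/\delta)^{m-1}\ll B^{(m-1)(1-\epsilon)}\le B^\theta.$$

*Case 2: $\Lambda$ has rank $m$.* Take the sets $J_p$ given by Lemma 3.2 for $\mathbf z$ and $D=\mathbb Q^m$. For each $p$, the determinant $\det(\mathbf y_1,\dots,\mathbf y_m)$ is a constant multiple of $\det(\ell_j(\mathbf y_k))_{j\in J_p,\,k\le m}$. Expand the latter and use (3.4), taking points of $\mathcal C$ if $p=\infty$ and a basis of $\Lambda$ if $p\in S$. With $\Delta$ as in Lemma 3.3, we obtain
$$\Delta\ll\prod_{j\in J_\infty}|\ell_j(\mathbf z)|_\infty,\qquad|\det\Lambda|_p\ll\prod_{j\in J_p}|\ell_j(\mathbf z)|_p\quad(p\in S).$$
As $\det\Lambda$ is a positive integer, $1/\det\Lambda\le\prod_{p\in S}|\det\Lambda|_p$. Now Lemma 3.3, (3.1), (3.3) and the inequality $mq_D\le nc$ give
$$\#\mathcal C\ll\prod_{p\in S_\infty}\prod_{j\in J_p}|\ell_j(\mathbf z)|_p\ll\|\mathbf z\|^{m-n\epsilon/q_D}\le\|\mathbf z\|^{m(1-\epsilon/c)}\le B^\theta.$$

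This proves the precise bound, and all constants in the argument are effective. Since $c<1$, we have $\theta<m(1-\epsilon)$, so the first bound follows. ∎

## 4. Proof of Theorem 2.1

Parts (i) and (ii) are proved essentially as in [BEG].

**(i)** A binary form with non-zero discriminant has $q_{\mathbb Q^2}=1$. So Lemma 3.2 and Theorem B give
$$|f(\mathbf x)|/[f(\mathbf x)]_S\gg\|\mathbf x\|^{n-2-n\epsilon},$$
because each exceptional line has only two primitive points. For a polynomial, apply this to $Y^{n+1}f(X/Y)$ at $(x,1)$. In both cases we get
$$|f(\mathbf x)|/[f(\mathbf x)]_S\gg\max(1,\|\mathbf x\|)^{n-m-n\epsilon}.$$
This proves (i) when $m/n+\epsilon<1$, and otherwise (i) is trivial.

**(ii)** Let $m=1$. For infinitely many $p$, the polynomial $f$ has a root $\alpha\in\mathbb Z_p$. For large $k$, take $x\equiv\alpha\pmod{p^k}$ with $p^k\le x<2p^k$. Then $[f(x)]_{\{p\}}\ge p^k\gg_f|f(x)|^{1/n}$.

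Let $m=2$. As $f$ has finitely many primitive zeros, it is enough to find a factor $f_1$ of $f$ in $\mathbb Z[X,Y]$ with $[f_1(\mathbf x)]_S\gg\|\mathbf x\|^2$ infinitely often. If $f$ has an irreducible factor of degree at least $2$, apply (3.2) to that factor. The proof of (3.2) used only (2.2).

Otherwise $f$ is divisible by a product $f_1=\lambda_1\lambda_2$ of integral linear forms with determinant $\delta\ne0$. Let $S=\{p,q\}$ be any pair of primes, and let $p^k\le q^l<qp^k$. The solution of $\lambda_1(\mathbf y)=\delta p^k$, $\lambda_2(\mathbf y)=\delta q^l$ is integral, and the gcd $g$ of its coordinates divides $\delta$. So $\mathbf x=\mathbf y/g$ satisfies $p^kq^l\mid f_1(\mathbf x)$ and $\|\mathbf x\|\ll p^k$.

**(iii)** Let $S'$ be the set of $p\in S$ for which $f$ has a zero in $\mathbb Z_p$ (if $m=1$) or in $\mathbb P^1(\mathbb Q_p)$ (if $m=2$). We claim that $\#S'=s'$.

A zero clearly gives a solution of the congruence modulo $p^{g_p+1}$. Conversely, a translation or unimodular substitution moves a solution to $0$ or $(0,1)$. Write $f(X)$ or $f(X,1)$ as $a_0+a_1X+\cdots$. The discriminant lies in $a_0\mathbb Z+a_1^2\mathbb Z$, so $|a_0|_p<p^{-g_p}\le|a_1|_p^2$. Hensel's lemma now gives a zero.

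Each zero yields a primitive linear factor of $f$ over $\mathbb Z_p$. For a choice $\lambda=(\lambda_p)_{p\in S'}$ of one such factor for each prime, put
$$h_\lambda(\mathbf x)=\prod_{p\in S'}|\lambda_p(\mathbf x)|_p^{-1}.$$
For each $p\in S$, consider the compact set $\mathbb Z_p$, respectively $\mathbb Z_p^2\setminus p\mathbb Z_p^2$. On it, no two of the linear factors vanish together, and the remaining factor of $f$ does not vanish at all. Therefore
$$\max_\lambda h_\lambda(\mathbf x)\le[f(\mathbf x)]_S\ll\max_\lambda h_\lambda(\mathbf x).\tag{4.1}$$

Put $P_0=\prod_{p\in S'}p$. For $A\ge1$, let $\mathcal H(A)$ be the set of integers in $[A,P_0A]$ composed of primes from $S'$. Then
$$\#\mathcal H(A)\asymp(\log2A)^{s'-1}.\tag{4.2}$$
Indeed, once all exponents but one are fixed, the last has $O(1)$ possible values. It has at least one if the fixed part is at most $A$.

*Upper bound.* Consider the counted points with $M\le|f(\mathbf x)|<2M$, where $M\ll B^n$ is a power of $2$. By (4.1), there is $A\ge1$ with $A\asymp M^\epsilon$ such that each of them has $h_\lambda(\mathbf x)\ge A$ for some $\lambda$. Then $h_\lambda(\mathbf x)$ has a divisor $h\in\mathcal H(A)$. For each $M$ there are $\ll(\log B)^{s'-1}$ pairs $(\lambda,h)$.

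If $m=1$, such a pair confines $x$ to one residue class modulo $h$, and $|x|\ll M^{1/n}$. This leaves $\ll M^{1/n-\epsilon}$ points. The sum of these bounds over $M$ is $\ll B^{1-n\epsilon}$.

If $m=2$, such a pair confines $\mathbf x$ to a lattice of determinant $h$. Suppose also that $R\le\|\mathbf x\|<2R$, where $R\le B$ is a power of $2$. Then $M\ll R^n$. All complex linear factors of $f$ except the smallest one, say $\ell_i$, have absolute value $\gg R$ at $\mathbf x$. So $|\ell_i(\mathbf x)|\ll MR^{1-n}$.

Two points with the same $M,R,i$ therefore have determinant $\ll MR^{2-n}$. The points with given $M,R,i,\lambda,h$ either lie on a line through the origin, and then number at most two, or fall under Lemma 3.3. So there are $\ll1+M^{1-\epsilon}R^{2-n}$ of them. The sum of these bounds over $M$ and $R$ is $\ll B^{2-n\epsilon}$.

*Lower bound.* Fix $\lambda$. If $m=1$, we may take $\lambda_p=X-\alpha_p$. If $m=2$, the Chinese Remainder Theorem gives a primitive point at which each $\lambda_p$ is a $p$-adic unit. Move it to $(1,0)$ by a unimodular substitution, which changes $\|\mathbf x\|$ by a bounded factor. We may then take $\lambda_p=X-\alpha_pY$ with $\alpha_p\in\mathbb Z_p$.

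Let $A\asymp B^{n\epsilon}$ be an upper bound for $|f(\mathbf x)|^\epsilon$ on $\|\mathbf x\|\le B$. By (4.1) and (4.2), it suffices to find, for each $h\in\mathcal H(A)$, $\gg B^m/h$ points with $\|\mathbf x\|\le B$ and $h_\lambda(\mathbf x)=h$. The finitely many zeros of $f$ may be ignored. Choose $a\in\mathbb Z$ with $|a-\alpha_p|_p=|h|_p$ for all $p\in S'$.

If $m=1$, take the integers $x\equiv a\pmod{hP_0}$. There are enough of them, since $h=o(B)$.

If $m=2$, take the coprime $x,y\in[1,B]$ with $\gcd(y,P_0)=1$ and $x\equiv ay\pmod{hP_0}$. By Möbius inversion, their number is
$$\sum_{\substack{e\le B\\ \gcd(e,P_0)=1}}\mu(e)\Big(\frac{\varphi(P_0)B}{P_0e}+O(1)\Big)\Big(\frac{B}{hP_0e}+O(1)\Big)\ \ge\ \frac{\varphi(P_0)B^2}{3P_0^2h}-O(B\log B).$$
Here we used $\sum_{e\ge2}e^{-2}<2/3$. The right side is $\gg B^2/h$ for large $B$, because $n\epsilon<1$. ∎

## 5. Proof of Theorem 2.3

Let $T$ be the set of places of $K$ above $S_\infty$, and put $N_T(y)=\prod_{v\in T}|y|_v$. Thus $N_T(y)\ge1$ for non-zero $y\in O_K$. The next lemma and the idea of its proof are due to Evertse [Ev].

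**Lemma 5.1.** *Let $u\geq1$ and $0<\epsilon<1$. For all $\mathbf y\in O_K^u$ such that no non-empty subsum of $y_0:=y_1+\dots+y_u$ vanishes,*
$$N_T(y_0y_1\cdots y_u)\gg_{K,T,u,\epsilon} H_T(\mathbf y)^{1-\epsilon}.$$

*Proof.* We use induction on $u$, the case $u=1$ being clear. For each $v\in T$, omit from $y_0,\dots,y_u$ one $y_i$ with $i\ge1$ and $|y_i|_v=\|\mathbf y\|_v$. Theorem B, applied to the remaining $u$ forms, gives the inequality outside finitely many hyperplanes.

On such a hyperplane, eliminate one variable from $y_0$, and then discard a maximal vanishing subsum. This gives one of finitely many relations
$$y_0=\sum_{i\in I}\beta_iy_i,\qquad\emptyset\ne I\subsetneq\{1,\dots,u\},$$
with no vanishing subsum on the right. Split $\mathbf y$ into $\mathbf y'=(y_i)_{i\in I}$ and the remaining part $\mathbf y''$. Let $w\ne0$ be the sum of the coordinates of $\mathbf y''$. We also have $w=\sum_{i\in I}(\beta_i-1)y_i$. So $|w|_v\ll\min(\|\mathbf y'\|_v,\|\mathbf y''\|_v)$ for $v\in T$, and hence
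$$N_T(w)H_T(\mathbf y)\ll H_T(\mathbf y')H_T(\mathbf y'').$$
Apply the induction hypothesis with $\epsilon/2$ to $\mathbf y''$ and, after clearing denominators, to $(\beta_iy_i)_{i\in I}$. Multiplying, and using $H_T(\mathbf y')H_T(\mathbf y'')\le H_T(\mathbf y)^2$, we find
$$N_T(w)N_T(y_0\cdots y_u)\gg\big(H_T(\mathbf y')H_T(\mathbf y'')\big)^{1-\epsilon/2}\gg N_T(w)H_T(\mathbf y)^{1-\epsilon}.\qquad∎$$

*Proof of Theorem 2.3.* We may assume $\epsilon<1$. We prove the bound on each subspace $D\subseteq\mathbb Q^m$ by induction on $\dim D$. We may assume that $\dim D\ge2$ and that no form of $\mathcal L$ vanishes identically on $D$.

Let $\mathcal R$ be the space of tuples $(\gamma_\ell)\in K^{\mathcal L_F}$ with $\sum\gamma_\ell\ell=0$ on $D$. Call $\mathcal M\subseteq\mathcal L_F$ *separating* if $\sum_{\ell\in\mathcal M}\gamma_\ell\ell=0$ on $D$ for every tuple in $\mathcal R$. Equivalently, setting the coordinates outside $\mathcal M$ to zero maps $\mathcal R$ into itself.

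Intersections and conjugates of separating sets are separating. So a minimal non-empty separating set $\mathcal M$ is $G$-proper. Any form in $[\mathcal M]\cap[\mathcal L_F\setminus\mathcal M]$ is the subsum over $\mathcal M$ of a relation in $\mathcal R$, so it vanishes on $D$. By $(*)$, we have $\mathcal M=\mathcal L_F$.

Thus the vanishing on $D$ of any given proper, non-empty subsum defines a proper subspace of $\mathcal R$. Choose $(\gamma_\ell)\in\mathcal R$ outside all these subspaces, with entries in $O_K$. For $\mathbf x$ outside finitely many proper subspaces of $D$, the relation $\sum\gamma_\ell\ell(\mathbf x)=0$ then has no vanishing proper, non-empty subsum.

Apply Lemma 5.1 to the vector $\mathbf y$ formed by all its terms but one. The corresponding forms have rank $\dim D$ on $D$, so $H_T(\mathbf y)\asymp\|\mathbf x\|$. We obtain
$$F_S(\mathbf x)=N_T(F(\mathbf x))\gg\prod_{\ell\in\mathcal L_F}N_T(\ell(\mathbf x))\gg\|\mathbf x\|^{1-\epsilon}.$$
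The induction hypothesis covers the excluded subspaces. ∎

## 6. Proof of Theorem 2.4

Here $h$ is the absolute logarithmic height and $\log^*=\max(1,\log)$. Put $N(v)=2$ for an infinite place $v$ of $K$. For a finite place, let $N(v)$ be the norm of its prime ideal. We use the following consequence of the estimates of Matveev and Yu. It is [EG, Thm. 4.2.1], also quoted in [Gy].

**Theorem C.** *Let $\Gamma\subset K^*$ be generated by $\xi_1,\dots,\xi_r$ $(r\geq1)$, none of them a root of unity, and put $\Theta=h(\xi_1)\cdots h(\xi_r)$. Let $\alpha\in K^*$ and $H\ge\max(1,h(\alpha))$. For every place $v$ and every $\xi\in\Gamma$ with $\alpha\xi\ne1$,*
$$\log|1-\alpha\xi|_v\ge-c_0^{\,r}\,\frac{N(v)}{\log N(v)}\,\Theta H\log^*\Big(\frac{N(v)h(\xi)}{H}\Big),$$
*where $c_0$ is effectively computable from $d_K$.*

The cited statement has $H=\max(1,h(\alpha))$. Larger values are allowed because $H\log^*(A/H)$ is non-decreasing in $H$.

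*Proof of Theorem 2.4.* All constants in this proof are effective and depend on $F$ only. Put
$$b=F_S(\mathbf x),\qquad H=c_2(1+\log b),\qquad C=(P\log p_1\cdots\log p_s)^{d_K}\ge1,$$
with $c_2$ sufficiently large. Let $\eta$ be the class number of $K$.

By Dirichlet's unit theorem, a non-zero principal ideal $\mathfrak a\subseteq O_K$ has a generator of height $\ll\log(2N\mathfrak a)$. Let $\Gamma$ be generated by fundamental units and by such generators of the ideals $\mathfrak p^\eta$, for $\mathfrak p$ above $S$. Then $r\ll s$ and $P^{d_K}\Theta\le c_3^sC$.

Each $\ell_i(\mathbf x)$ divides $F(\mathbf x)/a_F$ in $O_K$. So the part of the ideal $(\ell_i(\mathbf x))$ prime to $S$ has norm $\ll b^{d_K}$. Hence $\ell_i(\mathbf x)^\eta$ is an element of $\Gamma$ times a number of height $\ll1+\log b$.

For an edge with relation $\lambda\ell+\lambda'\ell'+\lambda''\ell''=0$, put
$$z=-\frac{\lambda\ell(\mathbf x)}{\lambda'\ell'(\mathbf x)},\qquad\text{so that}\qquad1-z=-\frac{\lambda''\ell''(\mathbf x)}{\lambda'\ell'(\mathbf x)}.$$
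We claim that $Z:=h(z)/H\le c_4^sC$. We may assume $Z\ge2$. Then $z^\eta=\alpha\xi\ne1$, with $\xi\in\Gamma$, $h(\alpha)\le H$ and $h(\xi)\ll ZH$. We have
$$h(z)\le\log2+h(1-z)=\log2+\sum_v\max(0,-\log|1-z|_v).$$
The finite places not above $S$ contribute $\ll H$, by the norm bound for $\ell''(\mathbf x)$. There are $\ll s$ other places, and they have $N(v)\le P^{d_K}$. If one of them satisfies $|1-z|_v<1$, then $|1-z^\eta|_v\ll|1-z|_v$, and Theorem C applies. Altogether,
$$Z\le c_5^s\,C\,\frac{\log(PZ)}{\log P}.$$
The last fraction is $\ll Z^{1/2}$, so $\log Z\ll s\log P$. Substituting this back gives $Z\ll sc_5^sC$, which proves the claim.

Multiplying along paths, we get $h(\ell(\mathbf x)/\ell'(\mathbf x))\ll c_4^sCH$ whenever $\ell,\ell'$ lie in one component. Put $w=\ell_1(\mathbf x)$ if $k=1$, and $w=x_m$ otherwise. For every $\ell\in\mathcal L_F$, the non-zero number $w/\ell(\mathbf x)$ is a fixed linear combination of such quotients. Each $x_j/w$ is in turn a fixed linear combination of the numbers $\ell(\mathbf x)/w$. As $\mathbf x$ is primitive,
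$$\log\|\mathbf x\|\le\sum_jh(x_j/w)\ll c_4^sCH.$$
Hence $\log|F(\mathbf x)|\le c_1^sC(1+\log b)$. This says that $b\ge \mathrm e^{-1}|F(\mathbf x)|^\kappa$, which is the assertion. ∎

## 7. Additional comments

**1.** The exponent $1$ in Theorem 2.3 cannot be increased, for any $m$. Take $F=X_1\cdots X_m(X_1+\dots+X_m)$, and let $\mathcal L$ consist of the non-empty subsums of $X_1+\dots+X_m$. Then (2.1) holds. For $S=\{2\}$ and $\mathbf x=(2^k,1,\dots,1)$ we have $F_S(\mathbf x)\le m\|\mathbf x\|$.

**2.** Several ingredients of our proof of Theorem 2.2(iii) occur in Thunder's paper [Th], which builds on work of Schmidt. They are the covering by logarithmically many convex sets, the separate treatment of sets whose lattice points lie in a proper subspace, and the use of $|F|\ge1$ to bound a first minimum. The simplification comes from noticing that the last of these already disposes of the degenerate sets, while $c(F)<1$ leaves room to absorb the logarithms. We do not reprove Liu's theorem itself, which has no restriction on $\|\mathbf x\|$ and is uniform in $F$.

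**3.** Moreschi [Mo2] announces improvements of the counting results of [BEG] for decomposable forms, and his thesis [Mo1] also treats such forms. We have not seen those results, and claim no priority for the power saving in Theorem 2.2(iii).
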